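# Secular terms set the accuracy of centre manifold models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A centre manifold model is computed as a power series, and the series usually diverges. How accurate can such a model be? For analytic systems, including semilinear parabolic equations, I show that the answer lies in the secular terms of the model. Let $\sigma_*$ be the supremum of $n/k$ over the powers $t^n$ that occur at degree $k$ in the naive expansion of its solutions. Then at amplitude $\varepsilon$ a suitable truncation is within $\exp(-\varepsilon^{-1/\sigma_*+o(1)})$ of every centre manifold. The projection of initial conditions is equally accurate. The critical modes may have any Jordan structure and any frequencies. The exponent is exact for every nonzero nilpotent model with almost every coupling in an explicit family, and, whatever the linear part, for almost every system in a family of perturbations of any given one.

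## 1 Introduction

In a first course on perturbation methods we expand the swing of a pendulum in powers of its amplitude. We meet terms such as $t\sin t$, and we learn to remove them. *In this paper I show that these secular terms tell us how accurate a low-dimensional model can be.*

Roberts [1] bases the modelling of dynamical systems upon three theorems: a centre manifold exists; it is relevant to all nearby solutions; and it may be approximated to any fixed order. The last gives an error $O(|x|^{N+1})$ at degree $N$, but does not say how the constant depends upon $N$. It therefore says neither where to stop a calculation nor how small the error then is.

The closest earlier answer that I know is due to Iooss & Lombardi [4], and was extended to periodic forcing by Jézéquel [5]. If the linear dynamics of the critical modes is *diagonalisable*, then at amplitude $\varepsilon$ some polynomial manifold is invariant up to a residual $O(e^{-c/\varepsilon})$. Their theory also treats undamped fast modes, which I do not. Sharper results concern special geometries:

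- one-dimensional centre manifolds and parabolic curves [6, 7, 8];
- slow manifolds with one explicit small parameter [9], for which Vanneste [10] formally relates the late terms to singularities of the slow flow in complex time.

Gevrey estimates are also known for normal forms with a quasi-homogeneous or nilpotent leading part [11, 12].

Here I associate an exponent with each individual analytic system (§2). The results go beyond the centre manifold estimate of [4] in four ways.

- Jordan blocks are allowed, and they change the answer. At a double zero eigenvalue the least error is at most $\exp(-c\varepsilon^{-1/3})$, and the power $1/3$ cannot be raised.
- Slower models are more accurate. At a Hopf point the error is at most $\exp(-c/\varepsilon^2)$.
- The estimates bound the distance to every true centre manifold (§§3–4) and the error of forecasts (§5).
- Lower bounds match the exponent (§6).

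## 2 Secular terms measure the time-scale of a model

### 2.1 An elementary example

Consider
$$\dot x_1=-x_2,\qquad \dot x_2=-6x_1^2,\qquad \dot y=-y+x_1^2 .$$
Start at $(x_1,x_2)=(0,\varepsilon)$ and look backwards in time. Then $X(t)=x_1(-t)$ solves $X''=6X^2$, so
$$X=\varepsilon t+\tfrac12\varepsilon^2t^4+\tfrac17\varepsilon^3t^7+\cdots=\sum_{k\ge1} p_k\varepsilon^kt^{3k-2}.$$
The formal centre manifold above this point is the termwise integral
$$y=\int_0^\infty e^{-t}X^2\,dt=\frac16\sum_{k\ge2}p_k\,(3k-2)!\,\varepsilon^k=2\varepsilon^2+120\varepsilon^3+21600\varepsilon^4+\cdots .$$
Since $X$ blows up, $\sum p_k\varepsilon^k$ has a finite, positive radius of convergence. Thus three powers of $t$ per degree produce coefficients that grow like $k!^3$. The same mechanism is at work in general.

### 2.2 Every system has a scaling

Take the full system in the separated form
$$\dot x=Ax+f(x,y),\qquad \dot y=By+g(x,y),\qquad u=(x,y)\in\mathbb R^m\times Y. \tag{1}$$
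I assume the following throughout.

- The eigenvalues $\lambda_j$ of $A$ have zero real part.
- $Y\subset Z$ are real Banach spaces, continuously embedded. The operator $B$ generates a semigroup that is strongly continuous on both, and for some $\gamma>0$ and $0\le\vartheta<1$,
$$\|e^{Bt}\|_{Y\to Y}\le Ke^{-\gamma t},\qquad \|e^{Bt}\|_{Z\to Y}\le Kt^{-\vartheta}e^{-\gamma t}. \tag{2}$$
- The maps $f$ and $g$, with values in $\mathbb R^m$ and $Z$, are analytic near $u=0$ and are $O(|u|^2)$.

This covers the analytic systems in $\mathbb R^n$ of [1], and semilinear parabolic equations [3]. Solutions are mild solutions.

Use complex Jordan coordinates, so that $A=S+J$, where $S=\operatorname{diag}(\lambda_j)$ and the nilpotent part $J$ has entries $0$ or $1$. Real vectors are those with $x_{\bar j}=\overline{x_j}$, where $\bar j$ is the index conjugate to $j$. Put $|x|=\max|x_j|$ and $|u|=\max(|x|,|y|)$. For a series $H$, write $H^{(k)}$ for its part of degree $k$, $\|H^{(k)}\|$ for the supremum of that part on the complex unit ball, and $H_N$ for the truncation at degree $N$. The positive constants $c$ and $C$ may change from line to line.

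I use these classical facts [2, 3]. There is a unique formal series $\hat h=\sum_{k\ge2}h^{(k)}$ such that
$$D\hat h\,M=B\hat h+g(x,\hat h),\qquad\text{where}\quad M(x)=Ax+f(x,\hat h(x)). \tag{3}$$
There are also *centre manifolds*: locally invariant Lipschitz graphs $y=h(x)$ with $h-h_N=O(|x|^{N+1})$ for each fixed $N$.

Now solve the formal model $\dot x=M(x)$ naively, in powers of its initial value $\xi$. With like terms collected, the solution $\Phi_t(\xi)$ is a sum of nonzero multiples of
$$t^ne^{i\omega t}\xi^\alpha,\qquad \omega\in\mathbb R, \tag{4}$$
with finitely many terms for each multi-index $\alpha$.

**Definition.** The *secular index* of the model is $\sigma_*=\sup n/|\alpha|$ over the terms of $\Phi_t$. A vector $w\in(0,\infty)^m$ is a *scaling* if, for some $\kappa>0$, every term has $n\le w\cdot\alpha-\kappa$. Given a scaling, put
$$\sigma=\max_jw_j,\qquad |x|_T=\max_jT^{w_j}|x_j| .$$

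For every $\sigma>\sigma_*$ the isotropic vector $(\sigma,\dots,\sigma)$ is a scaling. Isotropic scalings, and hence $\sigma_*$, are unchanged by a formal near-identity change of $x$. This is because products add both $n$ and $|\alpha|$, while substitution for $\xi$ can only raise $|\alpha|$.

A traditional balance of terms finds scalings. Suppose that $M=Sx+G(x)$ is in normal form, meaning that each monomial $x^\alpha$ in $G_j$ has $\lambda\cdot\alpha=\lambda_j$. This is automatic when $A$ is nilpotent, and can always be arranged formally. Then
$$\Phi_t=e^{St}\Psi_t,\qquad \Psi_t(x)=\sum_{n\ge0}\frac{t^n}{n!}(G\cdot\nabla)^nx .$$
Hence $w$ is a scaling, with $\kappa=\min w_j$, whenever
$$w\cdot\alpha\ge w_j+1\quad\text{for every monomial }x^\alpha\text{ in }G_j. \tag{5}$$
In that case $(\sigma,\dots,\sigma)$ is a scaling in the original coordinates too. If $\nu$ is the size of the largest Jordan block of $A$, then the weights $\nu,\nu+1,\dots$ along each Jordan chain satisfy (5). Thus $\sigma=2\nu-1$ is always available.

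### 2.3 Approximation

**Theorem 1 (approximation).** *Let $w$ be a scaling and let $h$ be any centre manifold of (1). There are $c,C>0$ such that, for all $N\ge1$:*

*(a) $|h(x)-h_N(x)|\le Ce^{-cN}$ in the real box $|x|_N\le c$;*

*(b) $\|h^{(N)}\|\le(CN^\sigma)^N$, and*
$$|h(x)-h_N(x)|\le(CN^\sigma|x|)^{N+1}\qquad\text{for real }|x|\le cN^{-\sigma}.$$

At amplitude $\varepsilon$ one should therefore truncate at a degree proportional to $\varepsilon^{-1/\sigma}$. The error is then $O(\exp(-c\varepsilon^{-1/\sigma}))$, and any two centre manifolds agree to the same accuracy. Condition (5) gives these examples.

| critical modes | weights | error bound |
|---|---|---|
| diagonalisable | all $1$ | $\exp(-c\varepsilon^{-1})$ |
| diagonalisable, no relation $\lambda_i+\lambda_j=\lambda_k$ | all $1/2$ | $\exp(-c\varepsilon^{-2})$ |
| nilpotent block of size 2 | $2,3$ | $\exp(-c\varepsilon^{-1/3})$ |
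| the same, with an odd model | $1,2$ | $\exp(-c\varepsilon^{-1/2})$ |
| nilpotent block of size 3 | $3,4,5$ | $\exp(-c\varepsilon^{-1/5})$ |

Parameters may have their own weights. For the pitchfork $\dot x=\eta x-xy$, $\dot y=-y+x^2$, $\dot\eta=0$ of [1, §4], give $x$ weight $1/2$ and $\eta$ weight $1$. Part (a) then bounds the least error by $C\exp(-c/(x^2+|\eta|))$.

### 2.4 Relevance

A forecast needs an initial condition for the model. Roberts [13] and Cox & Roberts [14] obtain one by projecting along isochrons. As a power series, this projection runs the full system forwards from $u$ and then runs the model backwards:
$$P(u)=\lim_{T\to\infty}\Phi_{-T}\big(x(T;u)\big). \tag{6}$$
The limit is taken degree by degree, through integers $T$.

**Theorem 2 (relevance).** *Let $w$ and $h$ be as in Theorem 1. The limit (6) exists, and $\|P^{(N)}\|\le(CN^\sigma)^N$. For large $N$, let $u(t)$ solve (1) with $|u(0)|\le cN^{-\sigma}$, and let*
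$$\dot s=As+f(s,h(s)),\qquad s(0)=P_N(u(0)).$$
*Then*
$$\big|u(t)-\big(s(t),h(s(t))\big)\big|\le Ce^{-ct}\qquad\text{for }0\le t\le N,$$
*with constants independent of $N$. The same holds with the polynomial $h_N$ in place of $h$, for as long as $s$ stays in the box of Theorem 1(a).*

Thus a polynomial initial condition gives exponential tracking all the way down to the error in Theorem 1.

### 2.5 Optimality

Define the least truncation error at amplitude $\varepsilon$ as
$$E(\varepsilon)=\inf_N\ \sup_{\text{real }|x|\le\varepsilon}|h(x)-h_N(x)| .$$
Say that a system *attains its index* $\sigma_*>0$ if, for every centre manifold $h$,
$$\limsup_{k\to\infty}\frac{\log\|h^{(k)}\|}{k\log k}=\sigma_*\qquad\text{and}\qquad E(\varepsilon)=\exp\big(-\varepsilon^{-1/\sigma_*+o(1)}\big)\quad\text{as }\varepsilon\to0 .$$

**Theorem 3 (optimality).** *Suppose that $B$ has an eigenvalue.*

*(a) Let $M$ be any nonzero analytic vector field that vanishes at the origin and has nilpotent linear part. Let $g$ be as in (1). There are a coordinate $x_j$ and a vector $y_*\in Y$ such that, for almost all $(\theta,\zeta,\mu)\in\mathbb R^3$, the system*
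$$\dot x=\theta M(x),\qquad \dot y=By+\mu g(x,y)+\frac{\zeta^2x_j^2}{1-\zeta x_j}\,y_*$$
*attains its index, which is that of $M$.*

*(b) For any $A$ there is an analytic nonlinearity $F^*$ with the following property. Given any $F=(f,g)$, for almost all real $\mu$ the system with nonlinearity $F(u)+\mu^{-1}F^*(\mu u)$ attains its index. That index is the largest possible for this $A$.*

The perturbation in (b) vanishes as $\mu\to0$. Some exceptional systems are unavoidable, since $\hat h=0$ when $g=0$.

For nilpotent $A$ the index in (b) is $2\nu-1$, because $d^\nu x/dt^\nu=x^2$ produces the terms $\varepsilon^kt^{(2\nu-1)k-\nu}$. At a Hopf point it is $1/2$, as the amplitude equation $\dot r=r^3$ shows.

## 3 Finitely many terms fix the scaling

The model $M$ is in general divergent, and its scaling merely says that certain coefficients vanish. The first task is to turn this into estimates for a true flow. Fix a scaling $w$ with its $\kappa$, and note that $\kappa\le\min w_j$. Put $d=m\sigma$, and fix an integer $p$ with
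$$\kappa p\ge d+\sigma+2. \tag{7}$$

**Lemma 1.** *There are $\delta>0$ and a real analytic field $\tilde M=M+O(|x|^{p+1})$ with the following property. For $T\ge1$ and real $|t|\le2T$, its flow $X_t(\xi)$ is holomorphic on $|\xi|_T\le8\delta$, and there*
$$|X_t(\xi)|\le CT^{-\kappa},\qquad \|DX_t(\xi)^{-1}\|\le C(1+|t|)^d .$$

*Proof.* Define the *order* of a series of terms (4) as the infimum of $w\cdot\alpha-n$. The order of a product is at least the sum of the orders. Differentiation in $\xi$ lowers order by at most $\sigma$, and integration in $t$ lowers it by at most $1$. By hypothesis $\Phi_t$ has order at least $\kappa$.

*The inverse Jacobian has order at least $-d$.* The determinant and cofactors of $D\Phi_t$ have order at least $-d$. Liouville's formula gives
$$\det D\Phi_t=e^\Lambda,\qquad \Lambda=\int_0^t(\operatorname{div}M)(\Phi_s)\,ds .$$
Here $\Lambda$ has order at least $-1$, and it vanishes at $\xi=0$ because $\operatorname{tr}A=0$.

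Suppose that $\Lambda$ has negative order. Its terms satisfy $n\le w\cdot\alpha+1$, so the ratio $n/(w\cdot\alpha)$ has a maximum $\varrho>1$, attained by finitely many terms. Call their sum $\Lambda_0$. The terms of $e^\Lambda$ with $n=\varrho\,w\cdot\alpha$ then sum to $e^{\Lambda_0}$, which is not a polynomial in $\xi$. Hence $e^\Lambda$ has terms of order $(1-\varrho)\,w\cdot\alpha$ with $|\alpha|$ arbitrarily large. This contradicts the bound $-d$.

So $\Lambda$ and $e^{-\Lambda}$ have nonnegative order, and Cramer's rule proves the claim.

*Any field $\tilde M=M+O(|x|^{p+1})$ has the same scaling.* By variation of constants its formal flow is $X_t=\Phi_t(\Xi)$, where
$$\Xi(t)=\xi+\int_0^t\big[(D\Phi_s)^{-1}\,(\tilde M-M)\circ\Phi_s\big]\big(\Xi(s)\big)\,ds .$$
The bracket has order at least $\kappa(p+1)-d\ge\sigma+1$. Replacing each $\xi_j$ by a series of order at least $w_j$ does not lower order. Picard iteration converges degree by degree, and so shows that $\Xi_j$ has order at least $w_j$. Thus $X_t$ has order at least $\kappa$. By the first step, $(DX_t)^{-1}$ has order at least $-d$.

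*For a suitable $\tilde M$ these series converge.* Choose a real polynomial near-identity map $\chi$ that puts $M$ in normal form through degree $p$. Discard the higher terms and transform back to define $\tilde M$. Then
$$X_t(\xi)=\chi\big(e^{St}W(t,\xi)\big),$$
where $W$ is the flow of a polynomial field with nilpotent linear part, started at $\chi^{-1}(\xi)$. Both $W$ and $(DW)^{-1}$ are ordinary power series in $(t,\xi)$, convergent near the origin. The identities
$$W=e^{-St}\chi^{-1}(X_t),\qquad (DW)^{-1}=(DX_t)^{-1}D\chi(e^{St}W)\,e^{St}$$
show that their orders are at least $\kappa$ and $-d$.

In a convergent series of order at least $\tau$, the coefficient of $t^n\xi^\alpha$ is at most $C^{1+n+|\alpha|}$, and it vanishes unless $n\le w\cdot\alpha-\tau\le\sigma|\alpha|+|\tau|$. For $|t|\le2T$ and $|\xi|_T\le8\delta$, each term is therefore at most $C(C\delta)^{|\alpha|}T^{-\tau}$. For small $\delta$ the sum is at most $CT^{-\tau}$.

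Since $W$ has no terms with $\alpha=0$, we get $|W|\le C\delta T^{-\kappa}$. For small $\delta$ this keeps the solution where $\chi$ is invertible. The first estimate follows. The second follows on using $\max(1,|t|/2)\le T$ in place of $T$. ∎

Only a normal form of fixed degree was used, so small divisors never accumulate.

## 4 Truncation is exponentially accurate

### 4.1 Move with the model

Introduce coordinates $(\xi,z)$ by $x=X_t(\xi)$ and $y=h_p(x)+z$. System (1) becomes
$$\dot\xi=DX_t(\xi)^{-1}a(x,z),\qquad \dot z=Bz+b(x,z), \tag{8}$$
where
$$a=Ax+f(x,h_p+z)-\tilde M(x),$$
$$b=Bh_p+g(x,h_p+z)-Dh_p\,[Ax+f(x,h_p+z)] .$$
These functions are analytic, and (3) gives
$$|a|+|b|_Z\le C\big(|x|^{p+1}+|x||z|+|z|^2\big). \tag{9}$$

For a large integer $T$, define the complex *$T$-tube* by
$$|t|\le2T,\qquad |\xi|_T\le4\delta,\qquad |z|\le T^{-\kappa p}.$$
Measure differences in it by $\max(|\xi|_T,T^{\kappa p}|z|)$. On the tube with both radii doubled, Lemma 1, (7) and (9) give
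$$|DX_t^{-1}a|_T\le CT^{-2},\qquad T^{\kappa p}|b|_Z\le CT^{-\kappa}. \tag{10}$$
By Cauchy's inequality, the same bounds hold for the Lipschitz constants of these two terms in the tube itself.

I now use boundary value problems of the kind familiar in invariant manifold theory [15].

**Lemma 2.** *Let $T$ be large and $-2T\le t_0<t_1\le2T$.*

*(i) If $|\xi_1|_T\le3\delta$, then (8) has a unique solution in the tube with $z(t_0)=0$ and $\xi(t_1)=\xi_1$. It is holomorphic in $\xi_1$.*

*(ii) The distance $\Delta(t)$ between any two solutions $(\xi,z)$ and $(\tilde\xi,\tilde z)$ in the tube on $[t_0,t_1]$ satisfies*
$$\Delta(t)\le C\big(e^{-\gamma(t-t_0)/2}+|\xi(t_1)-\tilde\xi(t_1)|_T\big).$$

*Proof.* Solutions satisfy
$$\xi(t)=\xi(t_1)-\int_t^{t_1}DX_s^{-1}a\,ds,\qquad z(t)=e^{B(t-t_0)}z(t_0)+\int_{t_0}^te^{B(t-s)}b\,ds .$$
With the data in (i), estimates (2) and (10) make the right-hand side a contraction of the continuous paths in the tube. Its iterates are holomorphic in $\xi_1$ and converge uniformly.

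For (ii), let $\phi(t)$ be the expression in brackets, and let $Q=\max\Delta/\phi$. For $s\le t$ we have $\phi(t)\le\phi(s)\le e^{\gamma(t-s)/2}\phi(t)$. Subtracting the integral equations therefore gives $Q\le C+C(T^{-1}+T^{-\kappa})Q$. Hence $Q\le2C$ for large $T$. ∎

On a centre manifold, $|z|\le C|x|^{p+1}\le CT^{-\kappa(p+1)}$, and by (10) $\xi$ changes by only $O(1/T)$ in the norm $|\cdot|_T$. So a real solution on the manifold with $|\xi(t_1)|_T\le3\delta$ stays in the tube for all $|t|\le2T$.

### 4.2 Exponential agreement controls the series

The next lemma is a version of the standard link between exponentially close holomorphic functions and Gevrey series [16].

**Lemma 3.** *Let $\|\cdot\|_T$ be norms with $\|u\|_N\le\|u\|_T\le(T/N)^\sigma\|u\|_N$ for $N\le T$. For large integers $T$, let $H^T$ be holomorphic and uniformly bounded on $\|u\|_T<\delta$. Suppose that $|H^{T+1}-H^T|\le Ce^{-cT}$ on $\|u\|_{T+1}<\delta$. Then the Taylor series of $H^T$ converge degree by degree to a series $\hat H$. Moreover, for some $r>0$, all large $N$ and $\|u\|_N\le r$,*
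$$|H^N(u)-\hat H_N(u)|\le C\big(e^{-cN/2}+2^{-N}\big),\qquad |\hat H^{(N)}(u)|\le C .$$

*Proof.* Choose $L\ge1$ such that $s^\sigma\le Le^{cs/2}$ for all $s>0$, and put $r=\delta/(2L)$. Let $k\le N\le T$ and $\|u\|_N\le r$. By Cauchy's inequality, the degree $k$ part of $H^{T+1}-H^T$ at $u$ is at most
$$Ce^{-cT}\Big(\frac{T+1}{N}\Big)^{\sigma k}(2L)^{-k}\le Ce^{-cT/2}\,2^{-k}.$$
Sum over $T\ge N$ and then over $k\le N$. Finally, the degree $k$ part of $H^N$ at $u$ is at most $C2^{-k}$ for every $k$. This bounds both its part of degree $N$ and its tail. ∎

### 4.3 Proof of Theorem 1

For $|x|_T<\delta$, solve Lemma 2(i) on $[-T,0]$ with $\xi(0)=x$, and put $H^T(x)=h_p(x)+z(0)$.

The solution defining $H^{T+1}(x)$ lies in the $T$-tube on $[-T,0]$ and has the same $\xi(0)$. For real $x$, so does the solution on the centre manifold through $x$. Lemma 2(ii) gives
$$|H^{T+1}(x)-H^T(x)|\le Ce^{-\gamma T/2},\qquad |h(x)-H^T(x)|\le Ce^{-\gamma T/2}.$$
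Lemma 3 now provides a series $\hat H$ that satisfies (a). Since $|x|_N\le N^\sigma|x|$, it also satisfies $\|\hat H^{(k)}\|\le(C_0k^\sigma)^k$. Enlarging the constants covers the finitely many small degrees.

For the remainder in (b), fix a small $c_1>0$ and let $0<|x|\le c_1N^{-\sigma}$. Let $n\ge N$ be the largest integer with $|x|\le c_1n^{-\sigma}$. For $k\le n$, successive values of $(C_0k^\sigma|x|)^k$ have ratio at most $C_0c_1e^\sigma\le1/2$. Hence
$$|h-\hat H_N|\le|h-\hat H_n|+|\hat H_n-\hat H_N|\le Ce^{-cn}+2\big(C_0(N+1)^\sigma|x|\big)^{N+1}.$$
Also $e^{-cn}\le\big(\sigma(N+1)/(cn)\big)^{\sigma(N+1)}$ and $n^{-\sigma}\le2^\sigma|x|/c_1$. This proves (b) for $\hat H$.

In particular $\hat H$ is the asymptotic series of $h$, so $\hat H=\hat h$. ∎

## 5 Initial conditions inherit the accuracy

This section proves Theorem 2.

### 5.1 The transient hardly moves the model

Start (1) from a complex $u_0$ with $|u_0|<\delta T^{-\sigma}$. Then $|\xi(0)|_T<\delta$ and $|z(0)|\le CT^{-\sigma}$.

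While $t\le2T$, $|\xi|_T\le4\delta$ and $|z|\le T^{-\kappa/2}$, estimate (9) gives $|b|_Z\le CT^{-\kappa(p+1)}+CT^{-\kappa/2}|z|$. The weighted maximum argument of Lemma 2(ii) then yields
$$|z(t)|\le C\big(T^{-\sigma}e^{-\gamma t/2}+T^{-\kappa(p+1)}\big).$$
It follows from Lemma 1 that
$$|\dot\xi|_T\le CT^{-2}+CT^{-\kappa}(1+t)^de^{-\gamma t/2},$$
whose integral over $[0,2T]$ is $O(T^{-1}+T^{-\kappa})$.

So for large $T$ the solution exists on $[0,2T]$, is holomorphic in $u_0$, and has $|\xi|_T\le2\delta$. It lies in the tube from the time $t_*=(2\kappa p/\gamma)\log T<T/2$ onwards.

### 5.2 The projection has the same exponent

Let $u^T$ be the solution of Lemma 2(i) on $[-T,T]$ that has the same $\xi(T)$ as the solution $u$ from $u_0$. Let $\Pi^T(u_0)$ be its $x$ component at $t=0$.

Apply Lemma 2(ii) to $u$ and $u^{T+1}$ on $[T/2,T+1]$. At time $T$ they are within $Ce^{-\gamma T/4}$ in the metric of the tube. Apply it again, to $u^T$ and $u^{T+1}$ on $[-T,T]$, to obtain
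$$|\Pi^{T+1}-\Pi^T|\le Ce^{-\gamma T/4}.$$
Lemma 3, with the norms $T^\sigma|u_0|$, gives a limiting series $P$ such that $\|P^{(N)}\|\le(CN^\sigma)^N$ and
$$|\Pi^N(u_0)-P_N(u_0)|\le Ce^{-cN}\qquad\text{for }|u_0|\le cN^{-\sigma}. \tag{11}$$

To identify $P$ with (6), expand $u^T=(x^T,y^T)$ in powers of $u_0$. It has no constant term. By Cauchy's inequality, each fixed degree is bounded by a power of $T$. By (3), the series $\hat z=y^T-\hat h(x^T)$ satisfies $\dot{\hat z}=B\hat z+R\hat z$, where $R$ is an operator-valued series in $u^T$ with no constant term.

By induction on the degree, each part of $\hat z$ is therefore bounded by $e^{-\gamma(t+T)/2}$ times a power of $T$. The same is then true of
$$\frac{d}{dt}\Phi_{-t}(x^T)=D\Phi_{-t}(x^T)\,\big[f(x^T,y^T)-f(x^T,\hat h(x^T))\big].$$
Integrate over $[0,T]$ and use $x^T(T)=x(T;u_0)$. In each degree, $\Pi^T-\Phi_{-T}(x(T;u_0))\to0$, which proves (6).

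### 5.3 The forecast tracks the full system

Take $T=N$ and $u_0$ real. Let $v$ be the solution on the centre manifold that has the same $\xi(T)$ as $u$.

Lemma 2(ii) on $[t_*,T]$ gives $|u-v|\le CT^{\kappa p}e^{-\gamma t/2}$, and this bound is trivial for $t<t_*$. Also $|u-v|\le CT^{-\kappa}$. A weighted geometric mean of the two bounds gives
$$|u(t)-v(t)|\le Ce^{-\gamma t/(2p+2)},\qquad 0\le t\le T. \tag{12}$$

It remains to compare $v$ with the forecast $s$. Let $\xi^v$ and $\xi^s$ be their moving coordinates. Lemma 2(ii) for $v$ and $u^T$ on $[-T,T]$, together with (11), gives $|\xi^s(0)-\xi^v(0)|_T\le Ce^{-cT}$.

Next, let $0\le t\le T$ and apply Lemma 2(ii) on $[-T,t]$ to two solutions on the manifold. For real $\xi$ and $\tilde\xi$ with $|\xi|_T,|\tilde\xi|_T\le3\delta$ it gives
$$T^{\kappa p}\big|(h-h_p)(X_t(\xi))-(h-h_p)(X_t(\tilde\xi))\big|\le C\big(e^{-\gamma T/2}+|\xi-\tilde\xi|_T\big).$$
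Inside the box of Theorem 1(a), replacing $h$ by $h_N$ changes $z$ by only $Ce^{-cT}$. For either forecast, the Lipschitz bounds following (10) thus give
$$|\dot\xi^s-\dot\xi^v|_T\le CT^{-2}\big(|\xi^s-\xi^v|_T+e^{-cT}\big)$$
while $|\xi^s|_T\le3\delta$. Gronwall's inequality keeps the forecast within $Ce^{-cT}$ of $v$ up to time $T$, so this last restriction is never reached. Combining this with (12) completes the proof. ∎

## 6 The exponent cannot be improved

This section proves Theorem 3. The aim is the following lower bound.

> **(L)** For each $0<\sigma'<\sigma_*$ there is $C'$ such that every interval $[k_0,C'k_0]$ with $k_0$ large contains a degree $k$ with $\|h^{(k)}\|\ge k^{\sigma'k}$.

### 6.1 Large coefficients force large errors

I first show that a system satisfying (L) attains its index. Theorem 1 applies with every $\sigma>\sigma_*$, so only the lower bound on $E$ needs proof.

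Bernstein's bound on the growth of polynomials off a real interval, followed by Cauchy's inequality, shows that any polynomial $Q$ of degree at most $N$ satisfies
$$\|Q^{(k)}\|\,\varepsilon^k\le C^N\sup_{\text{real }|x|\le\varepsilon}|Q(x)| . \tag{13}$$
Fix $\sigma'<\sigma_*<\sigma$. Put $N_\varepsilon=C_1\varepsilon^{-1/\sigma'}$ with $C_1$ large, and let $\varepsilon$ be small.

If $N\ge N_\varepsilon$, take $k\in[N/C',N]$ from (L). Then (13) gives $\sup|h_N|\ge(C^{-C'}k^{\sigma'}\varepsilon)^k\ge1$. Since $h$ is small, the error is at least $1/2$.

If $N<N_\varepsilon$, take $k\in[N_\varepsilon,C'N_\varepsilon]$ from (L), and work on the smaller ball $|x|\le k^{-3\sigma}\le\varepsilon$. There (13) and Theorem 1(b) give
$$\sup|h_{2k}-h_N|\ge C^{-2k}k^{(\sigma'-3\sigma)k}\ge2k^{-3\sigma k},$$
$$\sup|h-h_{2k}|\le(Ck^{-2\sigma})^{2k+1}\le k^{-3\sigma k}.$$
So the error is at least $k^{-3\sigma k}$.

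Together the two cases give $E(\varepsilon)\ge\exp(-C\varepsilon^{-1/\sigma'}\log(1/\varepsilon))$. Now let $\sigma'\uparrow\sigma_*$.

### 6.2 Cancellation is rare

The idea of proving typical divergence from polynomial dependence on parameters is due to Ilyashenko and Pérez-Marco; see [17]. I need this quantitative form.

**Lemma 4.** *Let $Q_i$ be complex polynomials in a fixed number of real variables, of degree $O(k_i)$, where $k_i\ge2^i$. Suppose that $Q_i$ has a coefficient of modulus $a_i>0$. Then almost everywhere*
$$\log|Q_i|\ge\log a_i-o(k_i\log k_i).$$

*Proof.* In one variable, write $Q=Q_0\prod_l(\tau-z_l)$ with $Q_0$ constant. Any coefficient has modulus $a\le|Q_0|\prod(1+|z_l|)$, so
$$\log^+\frac a{|Q(\tau)|}\le\sum_l\log^+\frac{1+|z_l|}{|\tau-z_l|}.$$
On a bounded interval, each summand is bounded in $L^2$ uniformly in $z_l\in\mathbb C$. Hence $\|\log^+(a/|Q|)\|_{L^2}\le C\deg Q$.

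The same bound holds on a cube, by induction on the number of variables. To see this, let $Q'$ be the coefficient of the relevant power of the first variable, and use
$$\log^+(a/|Q|)\le\log^+(a/|Q'|)+\log^+(|Q'|/|Q|).$$

Since $\sum(\log k_i)^{-2}<\infty$, the sum $\sum_i\big[\log^+(a_i/|Q_i|)/(k_i\log k_i)\big]^2$ is integrable on every cube. Its terms therefore tend to zero almost everywhere. ∎

### 6.3 Secular terms become factorials

Let $M=Sx+G$ be analytic and in normal form, with index $\sigma_*$. Let $q$ be a real polynomial with $q(0)=0$ and $q(e^{St}x)=q(x)$. Suppose that the powers of $q$ detect the secular growth in this sense.

> **(D)** For each $0<\sigma'<\sigma_*$ there is $C$ such that, for all large $l$, the series $q(\Psi_t(\xi))^l$ has a term $c_{n\alpha}t^n\xi^\alpha$ whose degree $k=|\alpha|$ satisfies
> $$l\le k\le Cl,\qquad n\ge\sigma'k,\qquad |c_{n\alpha}|\ge C^{-k}.$$

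Let $\beta$ be an eigenvalue of $B$. In a corresponding real invariant line or plane choose $y_*\ne0$. Choose a bounded complex functional $\ell$ on $Y$ with $\ell(B^{-n}y_*)=\beta^{-n}$ for all $n\ge0$. Consider
$$\dot x=Sx+\theta G(x),\qquad \dot y=By+\mu g(x,y)+y_*\sum_{l\ge2}\zeta^lq(x)^l . \tag{14}$$
For $\theta\ne0$ its index is $\sigma_*$. When $\mu g=0$, substitution in (3) verifies that
$$\hat h=-\sum_{l\ge2}\sum_{n\ge0}\theta^n\zeta^l\,\big[(G\cdot\nabla)^nq^l\big]\,B^{-n-1}y_* , \tag{15}$$
because $Sx\cdot\nabla$ annihilates each bracket. Each bracket is $n!$ times the coefficient of $t^n$ in $q(\Psi_t)^l$.

The coefficient of $x^\alpha$ in $\ell(\hat h)$ is a polynomial in $(\theta,\zeta,\mu)$ of degree $O(|\alpha|)$ in each of two cases.

- If $g=0$, this follows from (15), where $n\le\sigma_*|\alpha|$ and $l\le|\alpha|$.
- If $S=0$, take the weights $\nu,\nu+1,\dots$ of §2.2, and write (3) as
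$$\hat h=B^{-1}\Big[\theta D\hat h\,G-\mu g(x,\hat h)-y_*\sum_{l\ge2}\zeta^lq^l\Big].$$
Induction on $w\cdot\alpha$ bounds the degree by $2w\cdot\alpha-1$.

For the term in (D), formula (15) shows that this polynomial has the coefficient $-\beta^{-n-1}n!\,c_{n\alpha}$ on $\theta^n\zeta^l\mu^0$. Its modulus is at least $C^{-k}k^{\sigma'k}$.

Apply Lemma 4 with $l=2^i$, for a sequence $\sigma'\uparrow\sigma_*$. *In both cases, (D) implies that (14) satisfies (L) for almost all parameters.*

### 6.4 Nilpotent models escape in complex time

To prove Theorem 3(a), it remains to verify (D) with $S=0$ and $q=x_j$.

Choose $\rho<1$ so that $M$ is holomorphic near $|x|\le2\rho$. Fix $\sigma'<\sigma''<\sigma_*$, and let $\mathcal P$ be the complex polydisc $|t|<T$, $|\xi|<T^{-\sigma''}$. Some term of $\Phi_t$ has $n>\sigma''|\alpha|$. For large $T$, Cauchy's inequality therefore prevents $\Phi$ from being holomorphic and bounded by $\rho$ on all of $\mathcal P$.

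Let $r\in(0,1)$ be the largest number such that $\Phi$ is holomorphic and bounded by $\rho$ on $r\mathcal P$. Solutions that remain in $|x|\le\rho$ can be continued, so by compactness $\Phi$ is holomorphic and bounded by $2\rho$ on $r'\mathcal P$ for some $r'>r$. Since $r$ is maximal, some component has $|\Phi_j|=\rho$ at a point in the closure of $r\mathcal P$.

At that point write $\Phi_j^l=\sum a_{kn}$, where $a_{kn}$ collects the terms of degree $k\ge l$ in $\xi$ and degree $n$ in $t$. The sum has modulus $\rho^l$. Two groups of terms contribute little to it.

- Cauchy's inequality on a fixed small polydisc, where $|\Phi_j|\le1$, gives $|a_{kn}|\le C^{k+n}T^{n-\sigma''k}$ with $C$ independent of $T$ and $l$. The terms with $n<\sigma'k$ thus total at most $\sum_{k\ge l}(CT^{\sigma'-\sigma''})^k$. Fix $T$ so large that this is at most $\rho^l/4$ for all $l$.
- Cauchy's inequality on $r'\mathcal P$ gives $|a_{kn}|\le(2\rho)^l(r/r')^{k+n}$. The terms with $k>C_2l$ thus total at most $\rho^l/4$, provided $C_2$ is large.

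Since $n\le\sigma_*k$, only $O(l^2)$ terms remain. One of them has modulus at least $c\rho^l/l^2$. It collects only polynomially many monomials, and $|t^n\xi^\alpha|\le T^{\sigma_*k}$ with $T$ now fixed. So one of its coefficients has modulus at least $C^{-k}$.

A single $j$ serves for a sequence $\sigma'\uparrow\sigma_*$, and hence for all $\sigma'$. This proves (D), and with it Theorem 3(a). ∎

### 6.5 Positivity handles oscillatory modes

For Theorem 3(b), take the real analytic normal form
$$G_j=(Jx)_j+\sum_{|\alpha|\ge2,\ \lambda\cdot\alpha=\lambda_j}x^\alpha,\qquad\text{with}\quad q=\sum_jx_jx_{\bar j}.$$
Nothing cancels in its flow $\Psi_t$, which therefore contains every term that occurs for any normal form with linear part $A$. So its index $\sigma_*$ is the largest possible.

Given $\sigma'<\sigma_*$, some component of $\Psi_t$ contains a term $c_0t^n\xi^\alpha$ with $c_0>0$ and $n\ge\sigma'|\alpha|$. The conjugate component contains the conjugate monomial $c_0t^n\xi^{\bar\alpha}$. By positivity, the coefficient of $t^{2ln}\xi^{l(\alpha+\bar\alpha)}$ in $q(\Psi_t)^l$ is at least $c_0^{2l}$. Thus (D) holds.

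Fix $\theta\ne0$ and $\zeta$ such that (14), with $g=0$, satisfies (L). A real diagonal rescaling of $x$ turns its linear part $S+\theta J$ into $A$ and preserves (L). Call the resulting nonlinearity $F^*$, and its formal centre manifold $\hat h^*$.

Finally use the nonlinearity $F(u)+\mu^{-1}F^*(\mu u)$. Its part of degree $k$ is $F^{(k)}+\mu^{k-1}F^{*(k)}$. Induction in (3) shows that $h^{(k)}$ is a polynomial in $\mu$ of degree at most $k-1$, whose coefficient of $\mu^{k-1}$ is $h^{*(k)}$.

Choose degrees $k_i\in[2^i,C'2^i]$ from (L) for $\hat h^*$, and choose unit functionals that attain the norms $\|h^{*(k_i)}\|$. Lemma 4, again for a sequence $\sigma'\uparrow\sigma_*$, shows that the perturbed system satisfies the bounds in (L) for almost all $\mu$. By Theorem 1 its index is then at least $\sigma_*$, and it cannot be larger. Section 6.1 completes the proof. ∎

## 7 Conclusion

The secular terms of a centre manifold model determine how far its construction is worth pursuing. For analytic systems with finitely many critical modes:

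- any scaling of the model gives the truncation degree and an exponentially small error, valid for every centre manifold (§4);
- a scaling depends upon only finitely many Taylor coefficients, and needs no condition on the frequencies (§3);
- polynomial initial conditions give forecasts of the same accuracy (§5);
- the secular index is the exact exponent in the two families of Theorem 3 (§6).

Some questions remain. I have determined the power of $\varepsilon$ in the exponential, but not the best constant $c$.

For exceptional oscillatory models the index can overstate the divergence. The model $\dot x=i(1+\eta)x$, $\dot\eta=0$ has index $1$. In finite dimensions, dividing the full vector field by $1+\eta$ leaves the centre manifolds unchanged and reduces the index to $0$. I have not settled whether such changes of time are the only loss when the coupling is typical.

Undamped fast modes, and the infinite-dimensional centre manifolds of long-wave models, lie outside the present proofs.
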